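\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tx}{\tilde x}
\newcommand{\tz}{\tilde z}
\newcommand{\mo}{\mu_{\mathsf{out}}}
\newcommand{\hW}{\widehat W}

\title{How well must the covariate law be known?\\
Minimax debiasing for missing data in the inconsistency regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
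We consider the mean of an outcome that is missing at random and linear in $p$ covariates, when the sample size $n$ is too small to learn either the outcome model or the propensity model. Existing $\sqrt n$-guarantees for $p>n$ need a known covariance, and covariates that are Gaussian or behave as if they were. We assume instead that a working model, with an arbitrary sub-Gaussian covariate law, predicts second moments to accuracy $\delta$. We prove that the minimax error has order
\[
\min_{K\ge 0}\big\{\delta^K+(1+p/n)^{K/2}/\sqrt n\big\}
\]
whenever $\delta$ is polynomially small or $p/n$ is polynomially large. At every fixed ratio $p/n$, learning the covariate law at any polynomial rate gives $\sqrt n$-consistent, asymptotically normal estimates of the mean and of each regression coefficient. For instance, $n^{1+\epsilon}$ unlabeled points suffice for every sub-Gaussian law, and none are needed for independent coordinates. The estimator iterates a debiasing step with a matrix that need not be consistent but is nearly unbiased. The lower bound follows from a reduction to percolation.
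\end{abstract}

\section{Introduction}

A low-dimensional parameter can sometimes be estimated even though the nuisance functions that define it cannot. We study this phenomenon for a mean with data missing at random. The data are $n$ independent copies of $(x,a,ay)$, where $x\in\R^p$ is a covariate vector and $a\in\{0,1\}$ records whether the outcome $y$ is seen. Writing $\tx=(1,x)$, we assume that
\begin{equation}\label{eq:model}
y=\ip{\tx}{\theta}+\varepsilon,\qquad \E[\varepsilon\mid x]=0,\qquad y\perp\!\!\!\perp a\mid x .
\end{equation}
The target is $\mo=\E[y]$. Standard guarantees for outcome regression, inverse probability weighting and doubly robust methods call for a consistent estimate of $\theta$ or of the propensity $\PP(a=1\mid x)$. For dense coefficients and $p\gtrsim n$, neither is available.

\subsection{The covariate law in the inconsistency regime}

Celentano and Wainwright \cite{CW} named this the \emph{inconsistency regime}. They showed that $\mo$ remains consistently estimable when $p\asymp n$, the propensity follows a generalized linear model, and $x$ is Gaussian with unknown mean and known covariance. They left open three matters:
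\begin{enumerate}
\item the rate of convergence, and inference for a prespecified coefficient;
\item the dependence of the minimax risk on prior knowledge of the covariance;
\item the extension to sub-Gaussian covariates.
\end{enumerate}
Chen, Liu and Mukherjee \cite{CLM} then obtained $\sqrt n$-consistent, asymptotically normal moment estimators for Gaussian covariates. They also extended the rate to independent coordinates, provided that the coefficients are delocalized. For $p>n$ they too take the covariance to be known.

Both papers rest on Gaussian integration by parts. For other laws, the resulting identities can be wrong by a constant. This happens for a Gaussian scale mixture, and for binary covariates with one large coefficient. The general problem therefore calls for a different estimator.

\subsubsection{Minimax rates under a working model}

We give the statistician a \emph{working model}, made of a centered law $\nu$ on $\R^p$ and a link $\pi:\R\to(0,1)$. For $u\in\R^p$ and $\alpha\in\R^{p+1}$, let $Q_{u,\alpha}$ be the law of $(x,a)$ defined by
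\[
x=u+z,\qquad z\sim\nu,\qquad \PP(a=1\mid z)=\pi(\ip{\alpha}{\tz}),\qquad \tz=(1,z).
\]
The vectors $u$ and $\alpha$ are unknown and dense, and $\nu$ is any sub-Gaussian law. The working model may be wrong. We ask only that some $Q_{u,\alpha}$ reproduce $\E[x]$ and the matrix
\[
M=\E[a\,\tx\tx^\top]
\]
to accuracy $\delta$, in Euclidean and operator norm respectively. The setting of \cite{CW} corresponds to Gaussian $\nu$ and $\delta=0$.

Put $\gamma=1+p/n$. We show that, for the least favorable $\nu$, the minimax error for $\mo$ has order
\begin{equation}\label{eq:rate}
\min_{K\ge0}\Big\{\delta^K+\frac{\gamma^{K/2}}{\sqrt n}\Big\}
\end{equation}
whenever $\delta/\sqrt\gamma$ is polynomially small. This has three consequences.
\begin{itemize}
\item \emph{Gaussianity is not needed.} The upper bound holds for all sub-Gaussian $\nu$ and all bounded coefficient vectors. The lower bound holds already for Gaussian $\nu$.
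\item \emph{For $p=O(n)$, rough knowledge suffices.} Any accuracy $\delta\le n^{-\epsilon}$ gives the parametric rate, along with asymptotic normality and confidence intervals.
\item \emph{For $p\ge n^{1+\epsilon}$, some knowledge is necessary.} Consistent estimation is possible if and only if $\delta\to0$ and $p=o(n^2)$. For $p=n^{1+\kappa}$ and $\delta=n^{-\beta}$, the error exponent is $\max_{K\ge 0}\min\{K\beta,(1-K\kappa)/2\}$, which has infinitely many phases.
\end{itemize}

\subsubsection{Why the usual higher-order corrections do not apply}

Given a $\delta$-accurate estimate of $M^{-1}$, a Neumann series with $K$ terms would yield the upper bound in \eqref{eq:rate}. But $M$ depends on $u$ and $\alpha$. As observed in \cite{CW}, it cannot in general be estimated consistently in operator norm, even if $\nu$ is known.

We replace consistency by approximate unbiasedness. Under the working model, $M^{-1}$ is a nonlinear function of first moments. We approximate this function by a polynomial of growing degree and estimate the polynomial without bias. To control the variance, we measure a random vector $w$ by
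\begin{equation}\label{eq:star}
\|w\|_*=\|\E[ww^\top]\|_F^{1/2}.
\end{equation}
The error of a sample mean has squared Euclidean norm of order $p/n$, but its squared $*$-norm has order $\sqrt p/n$. In this norm the sample mean is consistent for all $p=o(n^2)$. The multilinear maps generated by a sub-Gaussian law turn out to be bounded for the same norm.

\subsection{Related literature}

When least squares is feasible, Yadlowsky \cite{Yad} and Jiang et al.\ \cite{JMSS} analyze classical estimators of $\mo$ in proportional dimension. For $p>n$, the closest papers are \cite{CW,CLM}. The idea of inserting a debiased but inconsistent estimate into a debiasing formula comes from \cite{CW}, which builds on \cite{CM}.

Knowledge of the design has been studied most closely for explained variance. Dicker \cite{Dic} obtains the rate $n^{-1/2}+\sqrt p/n$ for known covariance. Verzelen and Gassiat \cite{VG} retain this rate when the covariance is estimated equally accurately, and prove an impossibility result when it is unknown. Kong and Valiant \cite{KV} give polynomial estimators and lower bounds for unknown covariance, and an error bound linear in $\delta$ for approximately known covariance. Lu \cite{Lu} shows that a uniform $\sqrt n$-rate for a regression coefficient can fail in proportional dimension without further regularity of the covariance.

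The balance between a bias $\delta^K$ and a variance $\gamma^K/n$ is familiar from the higher-order influence functions of Robins et al.\ \cite{RLTV}; see also \cite{LMNR}. There, $\delta$ is the error in an estimate of the propensity-weighted Gram matrix itself. Taylor expansions combined with $U$-statistics are also standard for smooth functionals \cite{KL,CK}, where the expansion is taken around a consistent pilot estimate. Our lower bound uses the information-percolation method of Polyanskiy and Wu \cite{PW} and Abbe and Boix-Adser\`a \cite{AB}, with a channel comparison developed for this problem.

\subsection{Outline of paper}

Section~\ref{sec:method} defines the estimator, and Section~\ref{sec:theory} states the main theorems. Section~\ref{sec:constr} supplies the polynomial used by the estimator and several ways to learn a working model. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:disc} discusses limitations. The auxiliary results are proved in the appendices.

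\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_\op$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The operator norm of a multilinear map is its supremum over unit vectors. Throughout,
\[
\gamma=1+p/n,\qquad r=\sqrt{\gamma/n}\asymp n^{-1/2}+\sqrt p/n,\qquad \delta\in[0,1],\qquad \delta^0=1 .
\]
Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the link, on the constant $C_0$ below, and on the order $K$ or $k$ in the theorem at hand. They never depend on $n,p,\delta$ or $\nu$.

\section{Iterated debiasing}\label{sec:method}

\subsection{High-level overview}

Fix $K\ge1$, and form disjoint folds $I_1,\dots,I_{2K+1}$ of size $n_0=\lfloor n/(2K+1)\rfloor$. The method has three stages.
\begin{itemize}
\item From each fold $I_{2t}$, compute a nearly unbiased estimate $\hW_t$ of $M^{-1}$.
\item Starting at $\hat\theta_0=0$, set for $t=1,\dots,K$
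\begin{equation}\label{eq:iter}
\hat\theta_t=\hat\theta_{t-1}+\hW_ts_t,\qquad
s_t=\frac1{n_0}\sum_{i\in I_{2t-1}}a_i\tx_i\big(y_i-\ip{\tx_i}{\hat\theta_{t-1}}\big).
\end{equation}
\item Return $\hat\theta=\hat\theta_K$ and $\hat\mu=n_0^{-1}\sum_{i\in I_{2K+1}}\ip{\tx_i}{\hat\theta}$.
\end{itemize}
Each step multiplies the bias by about $\delta$ and the variance by about $\gamma$.

\subsection{The debiasing matrix}

Let $T_u(v_0,v_1)=(v_0,v_1+v_0u)$, so that $\tx=T_u\tz$ under $Q_{u,\alpha}$ and $T_u^{-1}=T_{-u}$. Define
\[
g(\alpha)=\E[\pi(\ip\alpha\tz)\tz],\qquad S(\alpha)=\E[\pi(\ip\alpha\tz)\tz\tz^\top].
\]
The Jacobian $J(\alpha)=\E[\pi'(\ip\alpha\tz)\tz\tz^\top]$ of $g$ is positive definite under our assumptions, so $g$ is injective.

Put $\xi=(a\tx,x)\in\R^{2p+1}$. Under $Q_{u,\alpha}$, its mean is $\tau_{u,\alpha}=(T_ug(\alpha),u)$, and $\E[a\tx\tx^\top]$ equals $M_{u,\alpha}=T_uS(\alpha)T_u^\top$. Hence $M_{u,\alpha}^{-1}=W(\tau_{u,\alpha})$, where
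\begin{equation}\label{eq:W}
W(\tau',\tau'')=T_{-\tau''}^\top\,S\big(g^{-1}(T_{-\tau''}\tau')\big)^{-1}\,T_{-\tau''}.
\end{equation}

For a polynomial map $F$, write $F(\tau+h)=\sum_kF_k(\tau)[h,\dots,h]$, with $F_k(\tau)$ symmetric and $k$-linear. Let $P$ be the polynomial approximation to $W$ given by Proposition~\ref{prop:poly} with $\lambda=r^3$ and $\eta=1/(30K)$. We define
\begin{equation}\label{eq:What}
\hW_t=\sum_{k=0}^{\deg P}\binom{n_0}{k}^{-1}\sum_{i_1<\dots<i_k\in I_{2t}}P_k(0)[\xi_{i_1},\dots,\xi_{i_k}].
\end{equation}
This $U$-statistic has mean exactly $P(\E\xi)$, whatever the true law may be.

\section{Theoretical guarantees}\label{sec:theory}

\subsection{Assumptions}

Fix $C_0\ge1$.

\medskip\noindent\textbf{Assumption A1} (data). The model \eqref{eq:model} holds, and:
\begin{itemize}
\item[(a)] $\|\theta\|\le C_0$, and $\|\ip v\tx\|_{L^8}\le C_0\|v\|$ for all $v$.
\item[(b)] $\E[\varepsilon^2\mid x]\ge 1/C_0$ and $\E[\varepsilon^4\mid x]\le C_0$.
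\end{itemize}

\noindent\textbf{Assumption A2} (working model).
\begin{itemize}
\item[(a)] The vector $z\sim\nu$ is centered, $\Cov(z)\succeq I/C_0$, and $\|\ip vz\|_{L^m}\le C_0\sqrt m\,\|v\|$ for all $v$ and $m\ge2$.
\item[(b)] The link is infinitely differentiable, each derivative is bounded, and $\pi'>0$.
\item[(c)] For some $u$ and some $\|\alpha\|\le C_0$, we have $\|\E x-u\|\le\delta$ and $\|M-M_{u,\alpha}\|_\op\le\delta$.
\end{itemize}

Since $\nu$ is given, it can be whitened before A2(a) is checked. Its coordinates may be discrete or dependent, and its norm need not concentrate. Part (b) covers the logistic and probit links, but asks for more smoothness than \cite{CW}. The true propensity is restricted only through part (c).

\subsection{Minimax rates}

\begin{theorem}\label{thm:upper}
For every $K\ge1$ there are $c,C>0$ such that, under A1 and A2 with $\delta+r\le c$,
\[
\|\hat\mu-\mo\|_{L^2}+\sup_{\|v\|=1}\|\ip v{\hat\theta-\theta}\|_{L^2}
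\le C\Big(\delta^K+\frac{\gamma^{K/2}}{\sqrt n}\Big).
\]
\end{theorem}

If $\delta+r>c$ or $K=0$, the zero estimator obeys a bound of the same form. Let $\mathcal R_\nu=\inf_{\check\mu}\sup\|\check\mu-\mo\|_{L^2}$, where the infimum runs over all estimators and the supremum over all laws satisfying A1 and A2(c).

\begin{theorem}\label{thm:lower}
Let $\nu=\N(0,I_p)$, let $\pi$ satisfy A2(b), and let $C_0$ exceed a universal constant. For every $k\ge0$ there is $c>0$ such that, for all $n,p$ and $\delta$,
\[
\mathcal R_\nu\ge c\min\Big\{\delta^k,\ \frac{\gamma^{(k+1)/2}}{\sqrt n}\Big\}.
\]
For the probit link, this remains true if the law of $(x,a)$ must also lie within total variation distance $\delta$ of $Q_{u,\alpha}$.
\end{theorem}

The last assertion shows that the lower bound does not come from measuring accuracy by second moments alone. The two theorems match.

\begin{corollary}\label{cor:rate}
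Let $\pi$ and $C_0$ be as in Theorem~\ref{thm:lower}, and fix $\epsilon>0$. If $\delta\le n^{-\epsilon}\sqrt\gamma$, then the supremum of $\mathcal R_\nu$ over laws satisfying A2(a) has order \eqref{eq:rate}, with constants depending also on $\epsilon$. The law $\N(0,I_p)$ attains this order.
\end{corollary}

\begin{proof}
Let $k\ge0$ be the least integer with $\delta^k\le\gamma^{(k+1)/2}/\sqrt n$. Then $k\le\lceil1/(2\epsilon)\rceil$. Theorem~\ref{thm:upper} with $K=k$ gives the upper bound $\delta^k+\gamma^{k/2}/\sqrt n$. Theorem~\ref{thm:lower} matches the first term at order $k$, and the second at order $k-1$. (For $k=0$, the first term dominates.) Finally, both terms are at most $\delta^K$ when $K<k$, and at most $\gamma^{K/2}/\sqrt n$ when $K>k$. So $K=k$ minimizes \eqref{eq:rate} up to a factor of two.
\end{proof}

\subsection{Normality under proportional asymptotics}

\begin{theorem}\label{thm:clt}
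Fix $K\ge2$. Consider any sequence of models satisfying A1 and A2 with $n\to\infty$, $p\le C_0n$ and $\sqrt n\,\delta^K\to0$. There are deterministic $\sigma_n\in[c,C]$ such that
\[
\sqrt n\,(\hat\mu-\mo)/\sigma_n\ \Rightarrow\ \N(0,1).
\]
The same conclusion holds for $\ip{v_n}{\hat\theta-\theta}$, for every sequence of unit vectors $v_n$.
\end{theorem}

Confidence intervals do not require a formula for $\sigma_n$. Compute the estimator on a fixed number $B\ge2$ of disjoint batches of equal size. The $B$ estimates are i.i.d.\ and asymptotically normal. By continuous mapping, their Student interval, as in \cite{IM}, has asymptotically exact coverage and length $O_P(n^{-1/2})$.

\section{Explicit constructions}\label{sec:constr}

\subsection{The approximating polynomial}

The quantity \eqref{eq:star} is the Schatten $4$-norm of the operator $v\mapsto\ip vw\in L^2$, so it is a norm. For a $k$-linear map $T$, let $\tn T$ be the least constant such that
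\[
\|T[w_1,\dots,w_k]\|_*\le\tn T\,\|w_1\|_*\cdots\|w_k\|_*
\]
for all \emph{independent} square-integrable $w_1,\dots,w_k$. Deterministic arguments show that $\tn T\ge\|T\|_\op$, and equality holds for linear maps.

For $L\ge1$, call a polynomial map $F$ \emph{$L$-tame at $\tau$} if
\[
\deg F\le L\qquad\text{and}\qquad\tn{F_k(\tau)}\le L^k\quad\text{for all }k\ge1 .
\]
If $F$ is matrix-valued, we regard $F_k(\tau)$ as the $(k+1)$-linear map $(h_1,\dots,h_k,w)\mapsto F_k(\tau)[h_1,\dots,h_k]w$.

\begin{proposition}\label{prop:poly}
Assume A2(a) and A2(b). For a small constant $c_1>0$, let $\mathcal T$ be the $c_1$-neighborhood of $\{\tau_{u,\alpha}:\|u\|\le C_0+1,\ \|\alpha\|\le C_0\}$. Then $W$ is defined on $\mathcal T$, where it and its first three derivatives have operator norm at most $C$. For all $\eta>0$ and $\lambda\in(0,1/2)$, there is a matrix polynomial $P$ such that, at every $\tau\in\mathcal T$,
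\[
\|P(\tau)-W(\tau)\|_\op\le\lambda\qquad\text{and}\qquad P\text{ is }C_\eta\lambda^{-\eta}\text{-tame}.
\]
\end{proposition}

Appendix~\ref{app:poly} constructs $P$ from $\nu$ and $\pi$. It inverts $g$ by Newton's method, replacing the link at each step by a polynomial that is only as accurate as that step requires. Coupling Newton steps with progressively finer smoothing is an idea borrowed from the Nash--Moser scheme. Here it keeps the product of the degrees small.

\subsection{Learning the working model}

\begin{proposition}\label{prop:learn}
Let $\pi$ satisfy A2(b). Suppose that $(x,a)$ follows $Q_{u_0,\alpha_0}$, with $\|u_0\|,\|\alpha_0\|\le C_0$, for an unknown law $\nu_0$ satisfying A2(a). In each case below, one can construct $\nu$ so that A2 holds with probability tending to one, after enlarging $C_0$.
\begin{itemize}
\item[(a)] Given $N\to\infty$ unlabeled copies of $x$, with $N\ge Cp\log N$, one can take $\delta\lesssim\sqrt{p\log N/N}$.
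\item[(b)] If $\nu_0$ has independent coordinates and $p\le n^2$, then setting aside half of the sample gives $\delta\lesssim n^{-1/5}$.
\item[(c)] If $\nu_0=\N(0,\Sigma)$, and an independent estimate satisfies $\|\widehat\Sigma-\Sigma\|_\op\le\delta'\le c$ with probability tending to one, then one can take $\delta\lesssim\delta'$.
\end{itemize}
If the propensity is misspecified by $\delta''$ in $L^2$, then $\delta$ increases by at most $C\delta''$.
\end{proposition}

The proof is in Appendix~\ref{app:learn}. Our theorems apply conditionally on the data used to build $\nu$. For $p=O(n)$, we thus obtain $\sqrt n$-inference for an entirely unknown sub-Gaussian law from $N=n^{1+\epsilon}$ unlabeled points. Part (b) covers $x=u_0+\Sigma^{1/2}z$ with known $\Sigma$ and independent coordinates of unknown law, a class singled out in \cite{CW}. It needs neither unlabeled data nor delocalization.

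\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\tau=\E\xi$ and abbreviate $P_k=P_k(\tau)$. The vector $\E[a\tx]$ is the first column of $M$, so $\|\tau-\tau_{u,\alpha}\|\le2\delta$. For small $\delta+r$, the ball of radius $r$ about $\tau$ therefore lies in $\mathcal T$. On this ball $P$ is $L$-tame with $L\lesssim r^{-1/(10K)}$. In particular, $L^9r\le1$ and $L\le n_0$. Proposition~\ref{prop:poly} also gives
\begin{equation}\label{eq:contract}
\|P_0\|_\op\lesssim1,\qquad\|I-P_0M\|_\op\lesssim\delta+r^3 .
\end{equation}

A symmetric function that is affine in each argument is determined by its values on the diagonal. We may therefore recenter \eqref{eq:What} at $\tau$. Dropping the index $t$, this gives
\[
\hW=P_0+\sum_{k\ge1}\hW^{(k)},\qquad
\hW^{(k)}=\binom{n_0}k^{-1}\sum_{i_1<\dots<i_k}P_k[\xi_{i_1}-\tau,\dots,\xi_{i_k}-\tau].
\]

\begin{lemma}\label{lem:noise}
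Let $w$ be independent of the fold defining $\hW$. Then, with $C$ independent of $k$,
\begin{gather}
\|\hW^{(k)}w\|_*^2\le(CL^3\sqrt p/n)^k\,\|w\|_*^2\qquad(k\ge1),\label{eq:n1}\\
\|\Cov(\hW^{(1)}w)\|_\op\lesssim\frac{\E\|w\|^2}n,\qquad
\|\Cov(\hW^{(2)}w)\|_\op\lesssim\frac{p\,\E\|w\|^2}{n^2}.\label{eq:n2}
\end{gather}
\end{lemma}

\begin{proof}
Terms with different index sets are uncorrelated. Hence the second-moment matrix of $\hW^{(k)}w$ is that of a single term multiplied by $\binom{n_0}k^{-1}\le(L/n_0)^k$. Since $\Cov(\xi)\preceq CI$, we have $\|\xi-\tau\|_*^2\lesssim\sqrt p$. Tameness now gives \eqref{eq:n1}.

For unit vectors $v,v',h$, let $\varphi(s)=v^\top(P-W)(\tau+sh)v'$. On $[-r,r]$ we have $|\varphi|\le r^3$ and $|\varphi'''|\lesssim L^3$. Central differences with step $r$ give $|\varphi'(0)|+|\varphi''(0)|\lesssim L^3r\le1$. Thus $\|P_1\|_\op+\|P_2\|_\op\lesssim1$. This proves \eqref{eq:n2}, because the bilinear form $v^\top P_2[\cdot,\cdot]w$ has squared Frobenius norm $\lesssim p\|w\|^2$.
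\end{proof}

Let $d_t=\hat\theta_t-\theta$. Fix $t$, and write $d=d_{t-1}$ and $A=1+\E\|d\|^2$. By A1,
\[
s_t=-Md+s^\circ,\qquad\E[s^\circ\mid d]=0,\qquad\Cov(s^\circ)\preceq(CA/n)I .
\]
Consequently,
\begin{equation}\label{eq:s}
\E\|s_t\|^2\lesssim\gamma A,\qquad\|s^\circ\|_*^2\lesssim rA,\qquad\|s_t\|_*^2\lesssim\|d\|_*^2+rA\lesssim A .
\end{equation}
The iteration \eqref{eq:iter} becomes
\[
d_t=(I-P_0M)d+\omega_t,\qquad\omega_t=P_0s^\circ+\sum_{k\ge1}\hW^{(k)}s_t,\qquad\E[\omega_t\mid d]=0 .
\]

A centered vector $w\in\R^{p+1}$ satisfies $\|\Cov w\|_\op\le\|w\|_*^2$ and $\E\|w\|^2\lesssim\sqrt p\,\|w\|_*^2$. Combining these facts with Lemma~\ref{lem:noise} and \eqref{eq:s} gives the following bounds, up to constants.
\[
\begin{array}{l|cc}
\text{term }w&\|\Cov w\|_\op&\E\|w\|^2\\\hline
P_0s^\circ\text{ and }\hW^{(1)}Md&A/n&\gamma A\\
\hW^{(1)}s^\circ&\gamma A/n&L^3r\,\gamma A\\
\hW^{(2)}Md&pA/n^2&L^6r\,\gamma A\\
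\hW^{(2)}s^\circ\text{ and }\sum_{k\ge3}\hW^{(k)}s_t&L^9r^3A&L^9r^2\,\gamma A
\end{array}
\]
As $L^9r\le1$ and $r^2=\gamma/n$, we obtain $\|\Cov\omega_t\|_\op\lesssim\gamma A/n$ and $\E\|\omega_t\|^2\lesssim\gamma A$. Induction from $d_0=-\theta$, using \eqref{eq:contract}, yields
\begin{equation}\label{eq:rec}
\|\E d_t\|\lesssim(\delta+r^3)^t,\qquad\E\|d_t\|^2\lesssim\gamma^t,\qquad\|\Cov d_t\|_\op\lesssim\gamma^t/n .
\end{equation}
Since $r\le\gamma^{K/2}/\sqrt n$, this proves the claim for $\hat\theta$.

Finally, let $e=\E\tx$, and let $\hat e$ be the average of $\tx_i$ over the last fold. Then $\hat\mu-\mo=\ip e{d_K}+\ip{\hat e-e}{\hat\theta}$. By independence, the second term has second moment $\lesssim\E\|\hat\theta\|^2/n\lesssim\gamma^K/n$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We build two mixtures in which a chain of hidden directions connects the missingness indicator to the outcome. The sign of $\mo$ can be detected only by tracing the entire chain. By Le Cam's method, it suffices to keep the total variation distance between the mixtures below $1/2$.

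\subsubsection{A channel comparison}

Let $\sigma$ be a hidden vector of signs, and let $u,u'\in\{\pm q^{-1/2}\}^q$ be functions of $\sigma$. Consider a channel with output $(\omega,g,g')$. The law of $\omega$ does not depend on $\sigma$. Given $\omega$ and $\sigma$, the pair $(g,g')$ has density $\ell_\omega(\ip ug,\ip{u'}{g'})$ with respect to $\N(0,I_{2q})$. Expand $\ell_\omega=\sum_{i,j}c_{ij}(\omega)\,h_i\otimes h_j$ in orthonormal Hermite polynomials, and set
\[
w_{ij}=2\cdot3^{i+j}\,\E\big[\,\|1/\ell_\omega\|_{L^2}\,c_{ij}(\omega)^2\big],\qquad(i,j)\ne(0,0).
\]
Here the norm is taken under $\N(0,I_2)$. It is at least one by Jensen's inequality. A channel without $g'$ is the case in which $\ell_\omega$ ignores its second argument.

If $\sum w_{ij}\le1$, define a \emph{report} as follows. With probability $w_{ij}$, draw $i$ positions in $u$ and $j$ positions in $u'$, uniformly and with replacement. Reveal these positions and the sign of the product of the corresponding entries. With the remaining probability, reveal nothing.

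\begin{lemma}\label{lem:compare}
\begin{itemize}
\item[(a)] Suppose that $\sum w_{ij}\le1$. For any two priors on $\sigma$, the Kullback--Leibler divergence between the induced laws of the output is at most that between the induced laws of the report.
\item[(b)] Suppose that $\omega$ is a function of a variable $\omega'$, given which $(\ip ug,\ip{u'}{g'})\sim\N(m,I+\Delta)$. Let $D=\operatorname{diag}(R,R')$ with $R,R'\ge1$. There is a universal $C_*$ such that, if $\|D\Delta D\|_\op\le1/10$ almost surely and $\E e^{C_*\|Dm\|^2}\le2$, then
\[
w_{ij}\le C_*(3/R^2)^i(3/R'^2)^j .
\]
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:aux}.

\subsubsection{The base pair and the case $k=0$}

Take a small $b>0$. Consider the working law of a pair $(a,t)$, under which $t\sim\N(0,1)$ and $\PP(a=1\mid t)=\pi(bt)$. Gaussian integration by parts gives
\[
\bar t:=\E[t\mid a=1]\asymp b,\qquad|\E[t\mid a]|\lesssim b,\qquad|\Var(t\mid a)-1|\lesssim b^2 .
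\]
We use a triple $(a,\zeta,t)$ with the same law of $a$ and the same first two moments of $t$ given $a$, such that
\[
t\mid(a,\zeta)\sim\N(\zeta,1-v_a),\qquad\|\zeta\|_{\psi_2}\lesssim b,\qquad|v_a|\lesssim b^2 .
\]
For a general link, take $\zeta$ and $1-v_a$ to be the working mean and variance of $t$ given $a$. For the probit link, let $t,t'$ be independent standard Gaussians, and take $\zeta=b(bt+t')/(1+b^2)$ and $a=1\{\zeta>0\}$. Then $(a,t)$ has exactly the working law. For a unit vector $u$, write
\[
X(u)=tu+(I-uu^\top)G,
\]
where $G$ is an independent standard Gaussian vector.

Shifting the intercept under Gaussian noise shows that $\mathcal R_\nu\gtrsim n^{-1/2}$. For $k=0$, it remains to prove the bound $\min\{1,\sqrt p/n\}$.

Draw $u$ uniformly from $\{\pm p^{-1/2}\}^p$, and let $x=X(u)$ and $y=bt+\N(0,1)$. Then $\mo=0$. In the competing law, $\omega=(a,\zeta,y)$ has the same distribution but is independent of $x\sim\N(0,I)$. Its observed data agree in law with those of a model in which $x,a,y$ are independent and $\mo=b\bar t\asymp b^2$. Both models satisfy A1, and A2 with $\delta=0$.

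In the first model, $t$ given $\omega$ is Gaussian. Its variance is $1+O(b^2)$, and its mean has $\psi_2$-norm $O(b)$. Lemma~\ref{lem:compare}(b) with $R=c/b$ gives $\E c_{i0}^2\lesssim(Cb^2)^i$. If $\tilde u$ is an independent copy of $u$, the $\chi^2$-divergence of the mixture from the competing law satisfies
\[
1+\chi^2\le\E\Big(\sum_{i\ge0}\E[c_{i0}^2]\ip u{\tilde u}^i\Big)^n\le\E\exp\big(Cnb^2|\ip u{\tilde u}|\big).
\]
This is at most $1.1$ for $b^2=c\min\{1,\sqrt p/n\}$ with $c$ small, which settles $k=0$.

\subsubsection{A hidden chain}

Let $k\ge1$ and $q=\lfloor p/(k+1)\rfloor$. If $q<n$, then $\gamma\lesssim1$ and the bound $n^{-1/2}$ suffices. Assume therefore that $q\ge n$, so that $q\asymp\gamma n$. Fix a small constant $b$, and put
\[
\rho=c_2\min\big\{\delta,\ (\gamma^{(k+1)/2}/\sqrt n)^{1/k}\big\},
\]
where $c_2\le b^2$ is small. We may assume $\delta>0$.

Draw $s\in\{\pm1\}$ and $u_0,\dots,u_k\in\{\pm q^{-1/2}\}^q$ uniformly, and let $\sigma$ collect all these signs. For each unit, generate the following outputs independently given $\sigma$.
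\begin{itemize}
\item \emph{Channel $0$} outputs $(a,x^{(0)},g_1)$. Here $x^{(0)}=X(u_0)$ and $g_1=a\rho(t-\bar t)u_1+\N(0,I_q)$.
\item \emph{Channel $j$}, for $1\le j<k$, outputs jointly Gaussian $(g_j',g_{j+1})$, with standard marginals and cross-covariance $\rho u_ju_{j+1}^\top$. We call these the middle channels.
\item \emph{Channel $k$} outputs jointly Gaussian $(y,g_k')$, with standard marginals and $\E[yg_k']=sbu_k$.
\end{itemize}
Let $x$ consist of $x^{(0)}$, the blocks $x^{(j)}=(g_j+g_j')/\sqrt2$ for $1\le j\le k$, and independent standard Gaussians in any remaining coordinates. The statistician sees $(x,a,ay)$.

We first check the assumptions. The vector $x$ is centered, and is sub-Gaussian with a universal constant. Let $\alpha$ equal $bu_0$ on block $0$ and vanish elsewhere. The matrices $M$ and $M_{0,\alpha}$ agree on the coordinates $(1,x^{(0)})$, and differ by $O(\rho)$ in operator norm. So A2(c) holds for small $c_2$.

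Given $(a,x^{(0)})$, the other blocks are Gaussian. Their mean has norm $O(\rho|t-\bar t|)$, and their covariance is within $O(\rho)$ of $I$ in Frobenius norm. For the probit link, Pinsker's inequality thus puts $(x,a)$ within total variation distance $\delta$ of $Q_{0,\alpha}$.

To find the outcome regression, define
\[
f_1=\ip{u_1}{x^{(1)}}-a\rho(t-\bar t)/\sqrt2,\qquad f_j=\ip{u_j}{x^{(j)}}\quad(2\le j\le k).
\]
The vector $(f,y)$ is centered Gaussian. It is independent of $a$, of $x^{(0)}$, and of the parts of the other blocks orthogonal to the $u_j$. The covariance $\Lambda$ of $f$ is tridiagonal, with diagonal entries $1$ and off-diagonal entries $\rho/2$. Also, $\E[yf]=(sb/\sqrt2)e_k$.

Given $x$ and $a=1$, the outcome is therefore Gaussian with mean $(sb/\sqrt2)\,e_k^\top\Lambda^{-1}f$ and constant variance in $[1/2,1]$. This mean is affine in $x$, because $t=\ip{u_0}{x^{(0)}}$. We give the unobserved outcomes the same conditional law, so that A1 holds. Since $\E x=0$, the target is the intercept. Using $(\Lambda^{-1})_{k1}=(-\rho/2)^{k-1}/\det\Lambda$, we get
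\[
\mo=s\,(-1)^{k-1}\,b\,\bar t\,(\rho/2)^k/\det\Lambda .
\]
The two values of $s$ thus give targets at distance $\asymp\rho^k$. It remains to show that $s$ cannot be tested.

\subsubsection{Reduction to percolation}

We apply Lemma~\ref{lem:compare}(b) to each channel.

For channel $0$, take $\omega=a$ and $\omega'=(a,\zeta)$. Then
\[
m=\big(\zeta,\ a\rho(\zeta-\bar t)\big),\qquad
\Delta=\begin{pmatrix}-v_a&a\rho(1-v_a)\\a\rho(1-v_a)&a\rho^2(1-v_a)\end{pmatrix}.
\]
With $R=b^{-1/2}$ and $R'=b/\rho$, both $\|D\Delta D\|_\op$ and the $\psi_2$-norm of $Dm$ are $O(\sqrt b)$. Moreover, $c_{01}(a)=\E[\ip{u_1}{g_1}\mid a]=0$. Hence
\begin{equation}\label{eq:w0}
w_{ij}\le C_*(3b)^i(3\rho^2/b^2)^j,\qquad w_{01}=0 .
\end{equation}

For a middle channel, Mehler's formula gives $w_{ij}=0$ unless $i=j$. Taking $R=R'=\sqrt{b/\rho}$ gives $w_{ii}\le C_*(3\rho/b)^{2i}$. For channel $k$, take $\omega=y$, $u=su_k$ and $R=b^{-1/2}$. This gives $w_{i0}\le C_*(3b)^i$.

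For small $b$, the weights of every channel sum to at most one. Let $Y$ be one output and let $Z$ collect all the others. Then
\[
I(s;Y\mid Z)=\E\KL\big(\mathrm{Law}(Y\mid s,Z)\,\|\,\mathrm{Law}(Y\mid Z)\big).
\]
By Lemma~\ref{lem:compare}(a), replacing $Y$ by a report cannot decrease this quantity. Replacing the outputs one at a time, as in \cite{PW}, yields
\begin{equation}\label{eq:info}
I(s;\text{data})\le I(s;\text{reports}).
\end{equation}

Call a position in $u_j$ a \emph{vertex of layer $j$}, and call each draw of a position in a report a \emph{slot}. A slot is \emph{private} if its vertex occurs in no other slot of any report. Let $\mathcal C$ be the smallest set that contains all vertices of channel-$k$ reports, and that contains all vertices of any middle report it meets. Let $\mathcal C_1$ be its part in layer $1$. Call a channel-$0$ report \emph{bad} if it meets $\mathcal C_1$ and has no private slot. These notions depend only on the positions, which are independent of $\sigma$.

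Suppose that no report is bad. Flip $s$ and all signs in $\mathcal C$. Every entry of $su_k$ that occurs in a channel-$k$ report is unchanged. A middle report has an even number of slots, of which all or none are flipped, so its sign is unchanged too. If the sign of a channel-$0$ report has changed, restore it by flipping the vertex of one private slot. The resulting involution preserves all reports and reverses $s$. Therefore
\begin{equation}\label{eq:bad}
I(s;\text{reports})\le\PP(\text{some report is bad})\log2 .
\end{equation}

We next bound $\E|\mathcal C_1|$. Each vertex of $\mathcal C_1$ is reached by a sequence of distinct reports in which consecutive members share a vertex. The first member comes from channel $k$, and it is followed by $l\ge k-1$ middle reports. For prescribed slots, the $l$ coincidences have probability at most $q^{-l}$. A channel-$k$ report has $O(1)$ slots in expectation. The number of slots in a middle report has second moment $O(\rho^2)$. Counting one slot in the first report and two in each later one gives
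\[
\E|\mathcal C_1|\lesssim n\sum_{l\ge k-1}(C\rho^2n/q)^l\lesssim n(\rho^2n/q)^{k-1}.
\]

By Markov's inequality, there are at most $Cn$ slots in total with probability at least $0.99$. Fix one channel-$0$ report and condition on all other reports, supposing that they have at most $Cn$ slots. If the fixed report has type $(i,j)$ and is bad, then $j\ge1$. Since $w_{01}=0$, it also has $i+j\ge2$. One of its layer-$1$ slots must fall in $\mathcal C_1$, and a second slot must fail to be private. By \eqref{eq:w0}, the conditional probability of this is at most
\[
\sum_{i,j}w_{ij}\,\frac{j|\mathcal C_1|}q\cdot\frac{Cn+i+j}q\lesssim\frac{\rho^2n|\mathcal C_1|}{q^2}.
\]
Summing over the $n$ units gives
\[
\PP(\text{some report is bad})\le0.01+C\rho^{2k}n(n/q)^{k+1}\le0.02
\]
for small $c_2$. By \eqref{eq:info}, \eqref{eq:bad} and Pinsker's inequality, the two mixtures are at total variation distance at most $\sqrt{0.04\log2}<1/2$. Hence $\mathcal R_\nu\gtrsim\rho^k$, as claimed. \qed

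\subsection{Proof of Theorem~\ref{thm:clt}}

We reduce the estimator to a product of independent sample means, and apply the following lemma from Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:product}
Fix $m$. For $j\le m$, let $\bar Z_j$ be the average of $n$ independent copies of a random matrix $Z_j$, independently across $j$. Suppose that all dimensions are $O(n)$ and that $\|v^\top Z_jw\|_{L^4}\lesssim\|v\|\|w\|$ for all $v,w$. Let $w_0$ be deterministic and bounded, and suppose that $U=\bar Z_m\cdots\bar Z_1w_0$ is scalar. Then $n\Var U\lesssim1$. If also $n\Var U\gtrsim1$, then $(U-\E U)/\sqrt{\Var U}\Rightarrow\N(0,1)$.
\end{lemma}

Here $r\asymp n^{-1/2}$, and eventually $\delta\le n^{-1/(2K)}$. Since $L\lesssim n^{1/(20K)}$, we have $L^6(\delta^2+r)\to0$.

Let $d_t'$ be the errors obtained when $\hW_t$ is replaced by $\hW_t'=P_0+\hW_t^{(1)}$. They satisfy \eqref{eq:rec} and have the same means as $d_t$. Let $\widehat M_t$ be the average of $a_i\tx_i\tx_i^\top$ over $I_{2t-1}$. The differences $D_t=d_t-d_t'$ obey
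\[
D_t=(I-\hW_t'\widehat M_t)D_{t-1}+R_t,\qquad R_t=\sum_{k\ge2}\hW_t^{(k)}s_t,\qquad\|R_t\|_*^2\lesssim\frac{L^6\|s_t\|_*^2}n .
\]
For fixed $v,w$, the variance of $v^\top\hW_t'\widehat M_tw$ is $\lesssim\|v\|^2\|w\|^2/n$, by A1 and \eqref{eq:n2}. Thus $\E\|D_t\|^2\lesssim\E\|D_{t-1}\|^2+L^6/\sqrt n$, and so $\E\|D_t\|^2\to0$ for each $t$.

As $K\ge2$, the bounds \eqref{eq:s} and \eqref{eq:rec} give $\|s_K\|_*^2\lesssim\delta^2+r$. Uniformly over unit vectors $v$, it follows that
\[
\E\ip v{D_K}^2\lesssim(\delta+r^3)^2\|\Cov D_{K-1}\|_\op+\frac{\E\|D_{K-1}\|^2}n+\frac{L^6(\delta^2+r)}n=o(1/n).
\]
Hence also $\E\ip{\hat e}{D_K}^2=o(1/n)$, and we may work with $d_K'$. Its mean is $o(n^{-1/2})$.

The linearized estimator is obtained by averaging the following maps over successive folds:
\begin{gather*}
(1,d)\mapsto\big(1,\ d,\ a_i\tx_i(\varepsilon_i-\ip{\tx_i}d)\big),\qquad
(1,d,s)\mapsto\big(1,\ d+(P_0+P_1[\xi_i-\tau])s\big),\\
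\text{and finally}\qquad(1,d)\mapsto\ip{\tx_i}{\theta+d}\quad\text{or}\quad\ip{v_n}{\theta+d}.
\end{gather*}
These maps are linear when the leading $1$ is treated as a coordinate. They satisfy the moment condition of Lemma~\ref{lem:product}, by A1 and the bound $\|P_1\|_\op\lesssim1$.

It remains to bound the variance from below. Let $v=e$ or $v=v_n$, so that $\|v\|\ge1$. The martingale increment contributed by fold $I_{2K-1}$ is $\ip{P_0^\top v}{s^\circ}$. Conditioning on the covariates and indicators shows that its variance is at least $v^\top P_0MP_0^\top v/(C_0n_0)$. This is $\gtrsim1/n$, by \eqref{eq:contract} and because the eigenvalues of $M$ lie in $[c,C]$. Lemma~\ref{lem:product} completes the proof. \qed

\section{Discussion}\label{sec:disc}

For the mean of a linear outcome, the worst-case error in the inconsistency regime is governed by how accurately the covariate law and the missingness mechanism are modeled. Gaussianity brings no gain in rate. Several questions remain.
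\begin{itemize}
\item Our results concern statistical error. The estimator uses expectations under $\nu$ and a $U$-statistic of growing order, and we do not claim that it runs in polynomial time.
\item The constants depend on $K$. Our bounds therefore need not match when both $\delta=n^{-o(1)}$ and $p\le n^{1+o(1)}$. This includes a wholly unknown covariance in proportional dimension.
\item We use sample splitting and make no claim of optimal asymptotic variance. We have not determined the rate of the particular estimator in \cite{CW}, which avoids splitting.
\item The outcome model must be exactly linear, since this is what makes the bias contract in \eqref{eq:iter}. For nonlinear outcomes, the dependence on $\delta$ may be different.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:poly}}\label{app:poly}

\subsection{Rules for tame polynomials}

The norm $\tn\cdot$ is invariant under permutations of the arguments, so symmetrization does not increase it. It is submultiplicative under substitution, because functions of disjoint groups of independent arguments are independent. We deduce three rules, in which tameness is understood at the relevant points.
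\begin{itemize}
\item[(R1)] The sum, or the pair, of an $L_1$-tame map and an $L_2$-tame map is $(L_1+L_2)$-tame.
\item[(R2)] If $G$ is vector-valued and $L_1$-tame at $\tau$, and $F$ is $L_2$-tame at $G(\tau)$, then $F\circ G$ is $2L_1L_2$-tame at $\tau$. Indeed, its $k$th coefficient has norm at most $\sum_{j=1}^k\binom{k-1}{j-1}L_2^jL_1^k\le(2L_1L_2)^k$.
\item[(R3)] Consider $l$ matrix polynomials, of which the last may be a vector. If each is $L$-tame and has operator norm at most one at $\tau$, then their product is $lL$-tame. Indeed, its $k$th coefficient has norm at most $\binom{k+l-1}kL^k\le(lL)^k$.
\end{itemize}
By rescaling, a bounded number of the factors in (R3) may instead have bounded norm, at the cost of a constant.

\subsection{Moment maps}

The next lemma is where the choice of norm matters.

\begin{lemma}\label{lem:moment}
For $\phi\in L^2(\nu)$, the map $T[h_1,\dots,h_k]=\E_z\big[\phi(z)\,\tz\prod_l\ip{h_l}\tz\big]$ satisfies
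\[
\tn T\le\|\phi\|_{L^2}\big(C(k+1)\big)^{(k+1)/2},
\]
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Let $z'$ be an independent copy of $z$. For a matrix $B$ and $m\ge2$, apply A2(a) to $z$, and then apply it with Minkowski's inequality to $z'$. This gives
\[
\|\tz^\top B\tz'\|_{L^m}\le C\sqrt m\,\big\|\,\|B\tz'\|\,\big\|_{L^m}\le Cm\|B\|_F .
\]
Let $w_1,\dots,w_k$ be independent, with second-moment matrices $B_l$, and put $V=T[w_1,\dots,w_k]$. For any matrix $B_0$,
\[
\E[V^\top B_0V]=\E\Big[\phi(z)\phi(z')\prod_{l=0}^k\tz^\top B_l\tz'\Big]\le\|\phi\|_{L^2}^2\big(C(k+1)\big)^{k+1}\prod_{l=0}^k\|B_l\|_F ,
\]
by H\"older's inequality with $m=2k+2$. Take the supremum over $\|B_0\|_F=1$.
\end{proof}

On any fixed ball of values of $\alpha$, the eigenvalues of $S$ and $J$ lie in $[c,C]$. For the lower bound, Cauchy--Schwarz shows that the event $|\ip\alpha\tz|>C$ contributes at most half of $\E\ip v\tz^2$ once $C$ is large. Off this event, $\pi$ and $\pi'$ are bounded below. By H\"older's inequality, the derivatives of $g$ and $S$ of each fixed order have bounded operator norm.

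\begin{lemma}\label{lem:ridge}
Fix $R,\eta>0$. For $\lambda\in(0,1/2)$, each of $g$, $J^{-1}$ and $S^{-1}$ can be approximated within $\lambda$ on $\{\|\alpha\|\le R\}$ by a polynomial that is $C_{R,\eta}\lambda^{-\eta}$-tame throughout this ball.
\end{lemma}

\begin{proof}
Let $f\in\{\pi,\pi'\}$ and $t=\ip\alpha\tz$. Then $\|t\|_{L^m}\le A\sqrt m$ for a constant $A\ge1$. For a degree $D$, put $B=6A\sqrt D$. We use three classical inequalities \cite{DL}.

Jackson's theorem gives, for each fixed $s\le D$, a polynomial $\phi$ of degree at most $D$ with
\[
\sup_{[-B,B]}|\phi-f|\le C_s(B/D)^s\le C_s'D^{-s/2}.
\]
Markov's inequality gives $|\phi^{(k)}|\le CD^{2k}$ on $[-B,B]$. Chebyshev's growth bound then gives $|\phi^{(k)}(t)|\le CD^{2k}(2|t|/B)^D$ outside this interval. Since $\E(2|t|/B)^{2D}\le4^{-D}$, we conclude that
\[
\|\phi(t)-f(t)\|_{L^2}\le C_sD^{-s/2},\qquad\|\phi^{(k)}(t)\|_{L^2}\le CD^{2k}.
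\]

The matrix polynomial $H(\alpha)=\E[\phi(\ip\alpha\tz)\tz\tz^\top]$ thus approximates $S$ or $J$ within $C_sD^{-s/2}$. By Lemma~\ref{lem:moment},
\[
\tn{H_k(\alpha)}\le\frac{CD^{2k}}{k!}\big(C(k+2)\big)^{(k+2)/2}\le(CD^2)^k\qquad(k\ge1).
\]
For $s$ large, accuracy $c\lambda$ is therefore reached with tameness $L\le C\lambda^{-\eta/2}$. As $g$ is the first column of $S$, this proves the claim for $g$.

For the inverses, choose a constant $\beta>0$ with $0\preceq I-\beta H\preceq(1-c)I$ on the ball. The sum $\beta\sum_{j<l}(I-\beta H)^j$ with $l\asymp\log(1/\lambda)$ has the required accuracy. By (R1) and (R3), it is $Cl^2L$-tame.
\end{proof}

\subsection{Inverting the moment map}

Let $R=C_0+1$. We construct a polynomial $\mathcal A$ with the following property. Whenever $m=g(\alpha^*)$ and $\|\alpha^*\|\le R$,
\begin{equation}\label{eq:inv}
\|\mathcal A(m)-\alpha^*\|\le\lambda\qquad\text{and}\qquad\mathcal A\text{ is }C_\eta\lambda^{-4\eta}\text{-tame at }m .
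\end{equation}

\emph{Newton steps.} For $\lambda'\le1/2$, Lemma~\ref{lem:ridge} gives polynomials $\hat g$ and $\widehat B$ within $\lambda'^2$ of $g$ and $J^{-1}$ on the ball of radius $R+1$. We may take both to be $C_\eta\lambda'^{-\eta}$-tame. Consider the map
\[
(\alpha,m)\mapsto\big(\alpha-\widehat B(\alpha)(\hat g(\alpha)-m),\ m\big).
\]
Suppose that $\|\alpha-\alpha^*\|\le\lambda'$. By (R1) and (R3), this map is $C_\eta\lambda'^{-\eta}$-tame at $(\alpha,m)$. Moreover,
\[
\hat g(\alpha)-m=J(\alpha)(\alpha-\alpha^*)+O(\lambda'^2).
\]
The new error is thus at most $C\lambda'^2$. This is at most $\lambda'^{3/2}$ whenever $\lambda'\le\lambda_0$, for a constant $\lambda_0\le1/2$.

\emph{Initialization.} On the ball of radius $2R+1$, we have $cI\preceq J\preceq I/\beta$ for constants $c,\beta$. Choose a polynomial $\hat g$ within $c\lambda_0/2$ of $g$ there. Starting from $0$, iterate $\alpha\mapsto\alpha-\beta(\hat g(\alpha)-m)$. By induction, the $j$th iterate stays in the ball and has error at most $(1-\beta c)^jR+\lambda_0/2$. A bounded number of steps therefore reaches accuracy $\lambda_0$, through a $C$-tame polynomial in $m$.

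\emph{Composition.} Now apply Newton steps at the levels $\lambda_j=\lambda_0^{(3/2)^j}$ for $0\le j<l$, where $l$ is the first index with $\lambda_l\le\lambda$. We have $\sum_{j<l}\log(1/\lambda_j)\le3\log(1/\lambda)$ and $(3/2)^l\lesssim\log(1/\lambda)$. By (R2), the composition has tameness at most
\[
C\prod_{j<l}2C_\eta\lambda_j^{-\eta}\le C(2C_\eta)^l\lambda^{-3\eta}\le C_\eta'\lambda^{-4\eta}.
\]
This proves \eqref{eq:inv}.

\subsection{Conclusion}

The map $g$ is the gradient of a function $\Psi$ that is $c$-strongly convex on the ball of radius $R$. Suppose that $\|\alpha\|\le C_0$ and $\|m-g(\alpha)\|<c/2$. Then the minimizer of $\Psi-\ip m\cdot$ over the unit ball about $\alpha$ is interior. Hence $m=g(\alpha^*)$ for some $\|\alpha^*\|\le R$.

For small $c_1$, this applies to $m=T_{-\tau''}\tau'$ for every $\tau\in\mathcal T$, so $W$ is defined on $\mathcal T$. The bounds on $W$ and its derivatives follow from the inverse function theorem and the bounds on $J$ and $S$.

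If $w$ and $w'$ are independent, then $\E\ip w{w'}^2\le\|w\|_*^2\|w'\|_*^2$. If $w$ is scalar, then $\|ww'\|_*=\|w\|_*\|w'\|_*$. It follows that $u\mapsto T_{-u}$ and $u\mapsto T_{-u}^\top$ are $1$-tame.

Define $P$ by \eqref{eq:W}, with $g^{-1}$ replaced by $\mathcal A$ and $S^{-1}$ replaced by its approximation from Lemma~\ref{lem:ridge} on the ball of radius $R+1$. On $\mathcal T$, the error is at most $C\lambda$. By (R2) and (R3), the tameness is at most $C_\eta\lambda^{-5\eta}$. Rescaling $\lambda$ and $\eta$ finishes the proof. \qed

\section{Proof of Proposition~\ref{prop:learn}}\label{app:learn}

\emph{Part (a).} The true propensity is $\pi(\ip{\beta_0}\tx)$, where $\beta_0=T_{-u_0}^\top\alpha_0$ has norm at most $R=C_0(1+C_0)$. For laws $F,F'$ on $\R^p$, put
\[
\mathsf d(F,F')=\Big\|\int x\,d(F-F')\Big\|+\sup_{\|\beta\|\le R}\Big\|\int\pi(\ip\beta\tx)\tx\tx^\top d(F-F')\Big\|_\op .
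\]
Let $F_0$ be the true law of $x$, and let $F_N$ be the empirical law of the unlabeled sample. For fixed $\beta$ and unit $v$, the variable $\pi(\ip\beta\tx)\ip v\tx^2$ is sub-exponential. Apply Bernstein's inequality over a $1/4$-net in $v$ and an $N^{-3}$-net in $\beta$. The discretization error in $\beta$ is at most $CN^{-3}\int\|\tx\|^3d(F_0+F_N)$, which is negligible by Markov's inequality. Treating the mean in the same way, we get $\mathsf d(F_0,F_N)\lesssim\sqrt{p\log N/N}$ with probability tending to one.

Consider all laws of $u+z$ with $\|u\|\le C_0$ and $z$ satisfying A2(a). Choose one, with parameters $(\hat u,\nu)$, whose distance to $F_N$ is within $1/N$ of the infimum. Its distance to $F_0$ is at most $2\mathsf d(F_0,F_N)+1/N$. So A2(c) holds with $u=\hat u$ and $\alpha=T_{\hat u}^\top\beta_0$.

\emph{Parts (b) and (c).} Suppose that $z\sim\nu$ and $z_0\sim\nu_0$ satisfy A2(a), and admit a coupling with $\|\ip v{z-z_0}\|_{L^2}\le\kappa\|v\|$ for all $v$. By Cauchy--Schwarz, the two matrices $S(\alpha_0)$ differ by $O(\kappa)$ in operator norm. Then A2(c) holds with $(u_0,\alpha_0)$ and $\delta\lesssim\kappa$. For (c), take $z=\widehat\Sigma^{1/2}G$ and $z_0=\Sigma^{1/2}G$, which gives $\kappa\lesssim\delta'$.

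For (b), let $F_j$ and $\widehat F_j$ be the true and empirical distribution functions of coordinate $j$. The inequality $(s-t)^2\le2\big|s|s|-t|t|\big|$ and the monotone coupling bound their Wasserstein distance by
\[
\mathcal W_2^2(F_j,\widehat F_j)\le4\int|t|\,|F_j(t)-\widehat F_j(t)|\,dt .
\]
With probability tending to one, all observed entries are $O(\sqrt{\log n})$. By the Dvoretzky--Kiefer--Wolfowitz inequality, also $\max_j\|F_j-\widehat F_j\|_\infty\lesssim\sqrt{\log n/n}$. Hence $\max_j\mathcal W_2(F_j,\widehat F_j)\lesssim n^{-1/5}$.

Replace each $\widehat F_j$ by a nearly closest translate of a one-dimensional law satisfying A2(a). Center these laws, and let $\nu$ be their product. Then $\nu$ satisfies A2(a) with a larger constant. Centering does not increase $\mathcal W_2$. Under the product of the optimal couplings, the coordinate differences are independent and centered, so $\kappa\lesssim n^{-1/5}$.

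Finally, changing the propensity by $\delta''$ in $L^2$ changes $M$ by $O(\delta'')$, by Cauchy--Schwarz. \qed

\section{Proofs of the auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:compare}(a)]
Let $\Pi,\Pi'$ be the priors. Fix $\omega$, and let $f,f'$ be the two mixture densities of $(g,g')$ with respect to $\N(0,I_{2q})$. Then $f-f'=\sum_{(i,j)\ne(0,0)}c_{ij}(\omega)F_{ij}$, where
\[
F_{ij}=\int h_i(\ip ug)\,h_j(\ip{u'}{g'})\,d(\Pi-\Pi').
\]
The functions $F_{ij}$ are orthogonal, and $F_{ij}$ lies in the Gaussian chaos of degree $i+j$. Gaussian hypercontractivity \cite{Jan} states that a function with chaos components $F_l$ has squared $L^4$-norm at most $\sum_l3^l\|F_l\|_{L^2}^2$. Also, Jensen's inequality gives $\|1/f'\|_{L^2}\le\|1/\ell_\omega\|_{L^2}$. Therefore
\[
\KL(f\|f')\le\int\frac{(f-f')^2}{f'}\le\|1/f'\|_{L^2}\|f-f'\|_{L^4}^2
\le\|1/\ell_\omega\|_{L^2}\sum3^{i+j}c_{ij}(\omega)^2\|F_{ij}\|_{L^2}^2 .
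\]
Averaging over $\omega$ bounds the divergence between the outputs by $\frac12\sum w_{ij}\|F_{ij}\|_{L^2}^2$.

For a choice of $i+j$ positions, let $\chi$ be the sign of the corresponding product of entries. We have $\E[h_i(\ip ug)h_i(\ip{\tilde u}g)]=\ip u{\tilde u}^i$. Expanding these powers shows that $\|F_{ij}\|_{L^2}^2$ is the average of $(\E_\Pi\chi-\E_{\Pi'}\chi)^2$ over all choices of positions. By Pinsker's inequality, each such square is at most twice the divergence between the two laws of $\chi$. The weighted sum of these averaged divergences is exactly the divergence between the reports.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}(b)]
First condition on $\omega'$. The Hermite coefficients of $\N(m,I+\Delta)$ have the generating function
\[
\sum_{i,j}c_{ij}\frac{z_1^iz_2^j}{\sqrt{i!\,j!}}=\exp\big(m^\top z+z^\top\Delta z/2\big).
\]
Evaluate it at $DZ$, where $Z$ is a standard complex Gaussian vector in $\mathbb C^2$. The normalized monomials in $Z$ are orthonormal, so
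\[
\sum_{i,j}c_{ij}^2R^{2i}R'^{2j}\le\E\exp\big(2\ip{Dm}{\operatorname{Re}Z}+\|Z\|^2/10\big)\le2e^{2\|Dm\|^2}.
\]
Since $\|\Delta\|_\op\le1/10$, we also have
\[
\|1/\ell_{\omega'}\|_{L^2}^2\le C\int_{\R^2}\exp\Big(-\tfrac32\|t\|^2+\tfrac{10}9\|t-m\|^2\Big)dt\le Ce^{C\|Dm\|^2}.
\]
Now $\ell_\omega=\E[\ell_{\omega'}\mid\omega]$. Jensen's inequality thus gives
\[
\|1/\ell_\omega\|_{L^2}\,c_{ij}(\omega)^2\le CR^{-2i}R'^{-2j}\,\E\big[e^{C\|Dm\|^2}\mid\omega\big].
\]
All these constants are universal, and taking expectations proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $w_j=\bar Z_jw_{j-1}$ and $A_j=\E Z_j$. We first show by induction that
\begin{equation}\label{eq:quad}
\E\|w_j\|^4\lesssim1,\qquad\Var(w_j^\top Bw_j)\lesssim1/n\quad\text{for symmetric $B$ with $\|B\|_\op\le1$}.
\end{equation}
Given $w=w_{j-1}$, write $w_j=A_jw+n^{-1}\sum_i\zeta_i$. The $\zeta_i$ are i.i.d.\ and centered, with $\Cov\zeta_i\preceq C\|w\|^2I$ and $\E\|\zeta_i\|^4\lesssim n^2\|w\|^4$.

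Expand $w_j^\top Bw_j$ into a constant, a linear part, a diagonal part and an off-diagonal part. Up to constants, the last three have conditional variances at most
\[
\|w\|^4/n,\qquad n^{-3}\E\|\zeta_1\|^4,\qquad n^{-2}\E(\zeta_1^\top B\zeta_2)^2 .
\]
Each of these is $\lesssim\|w\|^4/n$. The conditional mean is $w^\top B'w$ for a deterministic matrix $B'$ of bounded norm. The law of total variance proves the second claim in \eqref{eq:quad}, and the case $B=I$ then gives the first.

Next, write $U-\E U=\sum_j\Delta_j$, where
\[
\Delta_j=A_m\cdots A_{j+1}(\bar Z_j-A_j)w_{j-1}.
\]
Given the past, $\sqrt n\,\Delta_j$ is a normalized sum of i.i.d.\ centered variables with $L^4$-norm $\lesssim\|w_{j-1}\|$. Its conditional variance $V_j$ is a quadratic form in $w_{j-1}$ with bounded norm. By \eqref{eq:quad}, $V_j-\E V_j\to0$ in $L^2$. Expanding the characteristic function therefore gives, for each fixed $t$,
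\[
\E\big[e^{\mathrm it\sqrt n\Delta_j}\mid\bar Z_1,\dots,\bar Z_{j-1}\big]-e^{-t^2\E V_j/2}\to0\quad\text{in }L^1 .
\]
Apply this for $j=m,\dots,1$. Since $\sum_j\E V_j=n\Var U\lesssim1$, we obtain
\[
\E e^{\mathrm it\sqrt n(U-\E U)}-e^{-t^2n\Var U/2}\to0 .
\]
The conclusion follows by passing to subsequences along which $n\Var U$ converges.
\end{proof}

\end{document}
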